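\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Lr}{\mathcal{L}_r^{\C}}
\newcommand{\Gr}{G_{n-1,r}^{\C}}
\newcommand{\Nh}{\widehat N}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sign}{\operatorname{sign}}

\title[Crofton formulas by transgression]{A short proof of the Gauss-Bonnet and Crofton formulas in complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53C65; Secondary 52A22, 53C55}
\keywords{Complex space forms, Gauss-Bonnet formula, Crofton formulas, Transgression}

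\begin{document}

\begin{abstract}
We give a direct proof of the formulas of Abardia, Gallego and Solanes which express, in terms of hermitian intrinsic volumes, the Euler characteristic of a subset of a complex space form and the integral of the Euler characteristics of its complex plane sections. Both follow by Stokes' theorem from one identity between differential forms. The coefficients come from the multinomial theorem, and all curvatures are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of two basic formulas of hermitian integral geometry. Their models in real space forms are classical (cf.~\cite{santalo}): the Euler characteristic of a domain, and the integral of the Euler characteristics of its plane sections, are combinations of the volume and the mean curvature integrals. Complex space forms were considered by Santal\'o \cite{santalo.h}, and later by Park \cite{park} in dimensions $2$ and $3$. The flat case was studied by Alesker \cite{alesker.hl} and by Bernig and Fu \cite{bf}. The formulas below, in all dimensions and curvatures, are due to Abardia, Gallego and Solanes \cite{ags}.

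Let $M=M^n_\epsilon$ be the simply connected complex space form of complex dimension $n$ and holomorphic curvature $4\epsilon$. Let $\Lr$ be the space of its complete totally geodesic complex submanifolds of dimension $r$, with the invariant measure $dL_r$ normalized as in \eqref{density}. Put
\[
\phi_{n-r}(\Omega)=\int_{\Lr}\chi(\Omega\cap L)\,dL_r,\qquad r=1,\dots,n-1.
\]
Here $\Omega$ belongs to one of the two classes used in \cite{ags}. The class $\mathcal P(M)$ consists of the compact submanifolds with corners. The class $\mathcal R(M)$ consists of the compact domains with $C^{1,1}$ boundary which is smooth on an open subset of full measure.

Let $\mu_{k,q}$ be the hermitian intrinsic volumes (see Section~\ref{two}), $\omega_i$ the volume of the unit ball of $\mathbb R^i$, and $\Gr$ the grassmannian of complex $r$-planes in $\C^{n-1}$. For $0\le k\le n$ consider the valuation
\[
\mathcal C_k=\sum_{j=k}^n\epsilon^{j-k}\frac{\omega_{2n-2j}}{\binom nj}
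\Bigg((j-k+1)\mu_{2j,j}+\!\!\sum_{q=\max\{0,2j-n\}}^{j-1}\!\!\frac{1}{4^{j-q}}\binom{2j-2q}{j-q}\mu_{2j,q}\Bigg).
\]

\begin{theorem*}[\cite{ags}]
For every real $\epsilon$, the following equalities hold on $\mathcal P(M)$ and on $\mathcal R(M)$:
\begin{align}
\phi_{n-r}&=\frac{\vol(\Gr)}{\binom{n-1}{r}}\,\mathcal C_{n-r},\qquad r=1,\dots,n-1,\label{crofton}\\
\omega_{2n}\,\chi&=\mathcal C_0.\label{gb}
\end{align}
\end{theorem*}

The proof in \cite{ags} compares first variations, which are computed with the Rumin operator. The flat case is obtained from the classification of invariant valuations on $\C^n$, a linear system, and a sum evaluated by Zeilberger's algorithm. The curved case then requires a term by term cancellation and a limiting argument. Later work places the formulas in a larger theory: Bernig, Fu and Solanes \cite{bfs}, building on \cite{ags,bf} and on the Alesker product, found all the kinematic formulas of $M$ (see also \cite{bfsw,st}). The proof given here uses no result of these papers and no theory of valuations. It relies on the structure equations, the basic properties of parallel sets, the theorems of Stokes and Poincar\'e-Hopf, the area formula, and elementary representation theory of the unitary group.

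The main idea is to use the fact that a sum of $n-1$ decomposable $2$-forms has vanishing $n$-th power. Two families of coefficients in the expansion of such a power do all the algebraic work. The first one gives the exterior derivative of a form representing $\mathcal C_k$ (Section~\ref{three}). The second one shows, by Schur's lemma, that this derivative is the fiber integral of $dL_r$ (Section~\ref{four}). It then remains to count zeros of a vector field on $\Omega$ and on $\Omega\cap L$.

The topological part follows known lines. The use of a vector field and Stokes' theorem is Chern's \cite{chern}, and the index formula on the normal cycle goes back to Kashiwara \cite{kashiwara} and Fu \cite{fu}. Proposition~\ref{stokes} is an explicit instance of the principle, due to Bernig and Br\"ocker \cite{bb}, that a valuation is determined by the differential and the fiber integral of its defining forms. Pulling back $dL_r$ to a bundle of tangent planes is done in \cite{solanes,ags}, and general Crofton integrals are treated by fiber integration in \cite{alesker.ig}. The invariant forms are those of \cite{park,bf}. What we believe to be new is the algebra in Lemmas \ref{relations}, \ref{transgression} and \ref{mean}, and the resulting proof.

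\section{Hermitian intrinsic volumes}\label{two}

Let $\Omega$ belong to $\mathcal P(M)$ or $\mathcal R(M)$. We denote by $\Nh=\Nh(\Omega)\subset TM$ the set of pairs $(p,v)$ where $p\in\Omega$ and $v$ lies in the outer normal cone of $\Omega$ at $p$; the vector $v=0$ is allowed. The \emph{normal cycle} $N(\Omega)$ is the intersection of $\Nh$ with the unit tangent bundle $S(M)$.

Since $\Omega$ has positive reach, the following holds for small $\delta>0$ (cf.~\cite{federer,kleinjohann}). The exponential map is a bi-Lipschitz homeomorphism from $\Nh\cap\{|v|\le\delta\}$ onto the parallel set $\Omega_\delta$. This set is a $C^1$ domain, its outer normal at $\exp_pv$ is the direction of the geodesic $\exp_p tv$, and it deformation retracts onto $\Omega$. Thus $\Nh$ is an oriented Lipschitz manifold of dimension $2n$, and $N(\Omega)$ is oriented as the boundary of $\Nh\cap\{|v|\le1\}$.

The \emph{strata} of $\Omega$ are its open faces if $\Omega\in\mathcal P(M)$. If $\Omega\in\mathcal R(M)$, they are the interior and the smooth part of the boundary. We call $(p,v)\in\Nh$ \emph{regular} if $p$ lies in a stratum $\Sigma$ and $v$ is interior to the normal cone in $(T_p\Sigma)^\perp$. Almost every point of $\Nh$ is regular, and near such a point $\Nh$ coincides with the normal bundle of $\Sigma$.

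Let $(p;e_1,\dots,e_n)$ be a unitary moving frame over $(p,e_1)\in S(M)$, and let $(\,,)$ be the hermitian product, linear in the first argument. The forms $\sigma_j=(dp,e_j)$ and $\sigma_{jl}=(\nabla e_j,e_l)=-\bar\sigma_{lj}$ satisfy the structure equations
\begin{equation}\label{structure}
d\sigma_l=\sum_j\sigma_j\sigma_{jl},\qquad
d\sigma_{jl}=\sum_h\sigma_{jh}\sigma_{hl}+\epsilon\Big(\sigma_l\bar\sigma_j+\delta_{jl}\sum_h\sigma_h\bar\sigma_h\Big).
\end{equation}
Wedge signs are omitted. For a complex $1$-form $\xi$ we write $[\xi]=\frac i2\xi\bar\xi=\mathrm{Re}\,\xi\wedge\mathrm{Im}\,\xi$. Put
\[
\sigma_1=\alpha+i\beta,\qquad \sigma_{11}=i\gamma,\qquad x_j=\sigma_j,\quad y_j=\sigma_{1j}\quad(2\le j\le n),
\]
\[
\theta_2=\sum_{j=2}^n[x_j],\qquad\theta_0=\sum_{j=2}^n[y_j],\qquad
\zeta=\frac i2\sum_{j=2}^nx_j\bar y_j=\frac12(\theta_1+i\theta_s).
\]
The real forms $\alpha,\beta,\gamma,\theta_0,\theta_1,\theta_2,\theta_s$ do not depend on $e_2,\dots,e_n$, so they are defined on $S(M)$. The contact form $\alpha$ vanishes on unit normal bundles. Hence $\alpha$ and $d\alpha$ vanish almost everywhere on $N(\Omega)$.

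\begin{definition}[\cite{bf,ags}]
For $\max\{0,k-n\}\le q\le k/2<n$ let $c_{n,k,q}^{-1}=q!\,(n-k+q)!\,(k-2q)!\,\omega_{2n-k}$. The \emph{hermitian intrinsic volumes} are $\mu_{2n,n}=\vol$ and
\begin{align*}
\mu_{k,q}(\Omega)&=c_{n,k,q}\int_{N(\Omega)}\beta\,\theta_0^{n-k+q}\theta_1^{k-2q-1}\theta_2^q\qquad(k\ne2q),\\
\mu_{2q,q}(\Omega)&=\frac{c_{n,2q,q}}2\int_{N(\Omega)}\gamma\,\theta_0^{n-q-1}\theta_2^q.
\end{align*}
\end{definition}

\begin{remark}
Some authors include the index $j=1$ in the sums above. This changes $\theta_1$ and $\theta_2$ by multiples of $\alpha$, and does not affect the $\mu_{k,q}$.
\end{remark}

We will work with the forms
\[
\kappa=\theta_2+\alpha\beta,\qquad\kappa'=\theta_0-\epsilon\alpha\beta,\qquad\tau=\tfrac14(\beta\theta_1-\alpha\theta_s).
\]
The first one is the K\"ahler form of $M$. In particular $d\kappa=0$ and $\kappa^n=n!\,d\vol$.

\begin{lemma}\label{differentials}
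On $S(M)$ we have $d\alpha=-\beta\gamma-\theta_s$ and
\[
\tfrac12d\gamma=\kappa'-\epsilon\kappa,\qquad d\tau=\zeta\bar\zeta+\alpha\beta(\theta_0-\epsilon\theta_2).
\]
In particular $\kappa'$ is closed.
\end{lemma}

\begin{proof}
By \eqref{structure}, $d\sigma_1=i\sigma_1\gamma+2i\zeta$ and $d\sigma_{11}=2i\theta_0-2i\epsilon(\alpha\beta+\kappa)$. This gives $d\alpha$, $d\gamma$, and also $d\beta=\alpha\gamma+\theta_1$. Hence $\tau=\frac14(\alpha\,d\alpha+\beta\,d\beta)+\frac12\alpha\beta\gamma$. Now
\[
\tfrac14\big((d\alpha)^2+(d\beta)^2\big)=\zeta\bar\zeta+\tfrac12(\beta\gamma\theta_s+\alpha\gamma\theta_1),\qquad
d(\alpha\beta)\,\gamma=-\beta\gamma\theta_s-\alpha\gamma\theta_1,
\]
so $d\tau=\zeta\bar\zeta+\frac12\alpha\beta\,d\gamma$.
\end{proof}

\section{Transgression formulas}\label{three}

\subsection{A form representing $\mathcal C_k$}
Consider the polynomials
\[
Q_{j,l}(s,t,w)=\sum_{a\ge0}\binom ja\binom la s^{j-a}t^{l-a}w^a,\qquad j,l\ge0,
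\]
and put
\[
Q_j=Q_{j,n-j},\qquad B_j=\frac{Q_j-s^jt^{n-j}}{w},\qquad P_k=\partial_wQ_{k,n+1-k}.
\]
Note that $B_n=0$ and $P_0=P_{n+1}=0$. When these polynomials are used as forms and no arguments are shown, they are evaluated at $(s,t,w)=(\theta_2,\theta_0,\zeta\bar\zeta)$.

\begin{lemma}\label{relations}
As forms, $Q_j=0$ for $0\le j\le n$, and $\zeta P_k=\bar\zeta P_k=0$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
For scalars $z,z'$, the form
\[
\theta_2+z\zeta+z'\bar\zeta+zz'\theta_0=\frac i2\sum_{j=2}^n(x_j+z'y_j)(\bar x_j+z\bar y_j)
\]
is a sum of $n-1$ decomposable $2$-forms, so its $n$-th power is zero. In this power, the coefficient of $(zz')^{n-j}$ is
\[
\sum_{a\ge 0}\frac{n!\;\theta_2^{j-a}\theta_0^{n-j-a}\zeta^a\bar\zeta^a}{(j-a)!\,(n-j-a)!\,a!\,a!}=\binom njQ_j,
\]
and the coefficient of $z(zz')^{n-k}$ is
\[
\sum_{a\ge1}\frac{n!\;\theta_2^{k-a}\theta_0^{n+1-k-a}\zeta^a\bar\zeta^{a-1}}{(k-a)!\,(n+1-k-a)!\,a!\,(a-1)!}=\frac{n!}{k!\,(n+1-k)!}\,\zeta P_k.
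\]
The last relation follows by conjugation.
\end{proof}

\begin{definition}
For $0\le k\le n$ let $\eta_k=(n-k+1)\epsilon^{n-k}\kappa^n$ and
\[
\Pi_k=\sum_{j=k}^{n-1}\epsilon^{j-k}\Big(\frac{j-k+1}2\,\gamma\,\kappa^j(\kappa')^{n-1-j}+\tau\,B_j(\kappa,\kappa',d\tau)\Big).
\]
\end{definition}

These forms represent $\mathcal C_k$, in the sense that
\begin{equation}\label{represent}
n!\,\mathcal C_k(\Omega)=\int_\Omega\eta_k+\int_{N(\Omega)}\Pi_k.
\end{equation}
Indeed, on $N(\Omega)$ we have $\alpha=0$ and $\beta\theta_s=-\beta\,d\alpha=0$. Thus $\kappa=\theta_2$, $\kappa'=\theta_0$ and $\tau(d\tau)^{a-1}=4^{-a}\beta\theta_1^{2a-1}$ there. On the other hand, for $0\le a\le\min\{j,n-j\}$,
\[
n!\,\frac{\omega_{2n-2j}}{\binom nj}\binom{2a}a\,c_{n,2j,j-a}=\binom ja\binom{n-j}a .
\]
So, with $q=j-a$, the two sides of \eqref{represent} agree term by term.

\begin{lemma}\label{transgression}
On $S(M)$ we have $d\Pi_k+\eta_k=\alpha\beta P_k$ for $0\le k\le n$.
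\end{lemma}

\begin{proof}
Write $R_j=\kappa^j(\kappa')^{n-j}$. By Lemma~\ref{differentials},
\[
d\big(\tfrac12\gamma\kappa^j(\kappa')^{n-1-j}\big)=R_j-\epsilon R_{j+1},\qquad
d\big(\tau B_j(\kappa,\kappa',d\tau)\big)=Q_j(\kappa,\kappa',d\tau)-R_j.
\]
Since $\sum_{j=k}^{n-1}(j-k+1)\epsilon^{j-k}(R_j-\epsilon R_{j+1})+\eta_k=\sum_{j=k}^n\epsilon^{j-k}R_j$, we get
\begin{equation}\label{sum}
d\Pi_k+\eta_k=\sum_{j=k}^n\epsilon^{j-k}Q_j(\kappa,\kappa',d\tau).
\end{equation}
The forms $\kappa,\kappa',d\tau$ differ from $\theta_2,\theta_0,\zeta\bar\zeta$ by multiples of $\alpha\beta$, and $(\alpha\beta)^2=0$. So Taylor's formula gives
\[
Q_j(\kappa,\kappa',d\tau)=Q_j+\alpha\beta\big((\partial_s+t\partial_w)Q_j-\epsilon(\partial_t+s\partial_w)Q_j\big).
\]
The first term vanishes by Lemma~\ref{relations}. The coefficient of $s^{j-a}t^{l+1-a}w^{a-1}$ in $(\partial_s+t\partial_w)Q_{j,l}$ is
\[
a\binom ja\binom l{a-1}+a\binom ja\binom la=a\binom ja\binom{l+1}a .
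\]
Hence $(\partial_s+t\partial_w)Q_{j,l}=\partial_wQ_{j,l+1}$, and by symmetry $(\partial_t+s\partial_w)Q_{j,l}=\partial_wQ_{j+1,l}$. Therefore $Q_j(\kappa,\kappa',d\tau)=\alpha\beta(P_j-\epsilon P_{j+1})$, and the sum \eqref{sum} telescopes.
\end{proof}

\subsection{Integration over the normal cones}
Given a smooth vector field $X$ on $M$, define $Y(p,v)=X(p)+v$ for $(p,v)\in\Nh$. Let $(p,v)$ be regular, let $\Sigma$ be the stratum of $p$, and put $E=T_p\Sigma$. Extend $v$ to a normal field along $\Sigma$, and define $H\colon E\to T_pM$ by $Hu=\nabla_u(X+v)$. Near $(p,v)$, the points of $\Nh$ are obtained by adding small normal vectors to this field. This identifies $T_{(p,v)}\Nh$ with $E\oplus E^\perp=T_pM$ in such a way that
\begin{equation}\label{tangent}
dp(u+\nu)=u,\qquad\nabla Y(u+\nu)=Hu+\nu\qquad(u\in E,\ \nu\in E^\perp).
\end{equation}
The identification preserves orientations, because the differential of $\exp$ at $(p,tv)$ tends to $u+\nu\mapsto u+\nu$ as $t\to0$.

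We write $\pr_F$ for the orthogonal projection onto a subspace $F$, and $H_F=\pr_F\circ H|_F$ for $F\subset E$. By \eqref{tangent}, $\det\nabla Y=\det H_E$, where an empty determinant equals $1$.

We say that $X$ is \emph{generic} for $\Omega$ if every zero of $Y$ is a regular point with $\det H_E\neq0$. The zeros are then finite in number. Generic fields exist: if $X_1,\dots,X_m$ span the tangent spaces of $M$ at the points of $\Omega$, then $\sum a_iX_i$ is generic for almost all $a\in\mathbb R^m$. To see this, apply Sard's theorem to the projection to $\mathbb R^m$ of the $m$-dimensional Lipschitz manifold $\{(a,p,v):\sum a_iX_i(p)+v=0\}$, and note that the non-regular points have a null image.

\begin{lemma}\label{ph}
If $X$ is generic for $\Omega$, then $\chi(\Omega)=\sum_{Y=0}\sign\det H_E$.
\end{lemma}

\begin{proof}
Fix $c>\max_\Omega|X|/\delta$. To the point $\exp_pv\in\Omega_\delta$ assign the parallel translate of $Y(p,cv)$ along the geodesic $\exp_ptv$. This is a continuous vector field on $\Omega_\delta$, and it points outwards on the boundary. Its zeros correspond to those of $Y$, and have index $\sign\det\nabla Y$. By the Poincar\'e-Hopf theorem, the indices add up to $\chi(\Omega_\delta)=\chi(\Omega)$.
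\end{proof}

The lemma and its proof are valid for any compact submanifold with corners, and any compact $C^{1,1}$ domain, of an oriented riemannian manifold.

From now on we fix a generic $X$ and define, away from the zeros of $Y$,
\[
\Phi\colon\Nh\longrightarrow S(M),\qquad\Phi(p,v)=\Big(p,\frac{Y(p,v)}{|Y(p,v)|}\Big).
\]

\begin{proposition}\label{stokes}
Let $c_0=\pi^n$, and $c_k=0$ for $1\le k\le n$. Then
\[
n!\,\mathcal C_k(\Omega)=c_k\,\chi(\Omega)+\int_{\Nh}\Phi^*(\alpha\beta P_k).
\]
\end{proposition}

\begin{proof}
On a fiber $S_pM$ we have $\kappa=\tau=0$. So $\Pi_k$ restricts to zero for $k\ge1$, while $\Pi_0$ restricts to $\frac12\gamma\theta_0^{n-1}$, which is $\frac12(n-1)!$ times the volume form of $S^{2n-1}$. Thus $\int_{S_pM}\Pi_k=c_k$.

Add to $\Nh$ a copy of $N(\Omega)$ at $|v|=\infty$, with $1/|v|$ as collar coordinate, and replace each zero of $Y$ by its sphere of directions. The result is a compact oriented Lipschitz manifold with boundary $W$, and $\Phi$ extends to a Lipschitz map on $W$. The extension is the identity on $N(\Omega)$. It maps the sphere at a zero $(p,v)$ onto $S_pM$ with degree $\sign\det H_E$. These spheres are inner boundary components, so Stokes' theorem and Lemma~\ref{ph} give
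\[
\int_{\Nh}\Phi^*d\Pi_k=\int_{N(\Omega)}\Pi_k-c_k\,\chi(\Omega).
\]
Moreover $\int_{\Nh}\Phi^*\eta_k=\int_\Omega\eta_k$, since the form $\eta_k$ comes from $M$ and vanishes on strata of dimension less than $2n$. Add these two equalities, and use \eqref{represent} and Lemma~\ref{transgression}.
\end{proof}

\section{Crofton type formulas}\label{four}

In this section $1\le r\le n-1$ and $k=n-r$. The invariant measure of $\Lr$ is given by the volume form (cf.~\cite{santalo.h})
\begin{equation}\label{density}
dL_r=\bigwedge_{j\le k}[\sigma_j]\bigwedge_{j\le k<l}[\sigma_{jl}],
\end{equation}
where the frame is chosen so that $p\in L$ and $e_{k+1},\dots,e_n$ span $V=T_pL$. We factor it as
\begin{equation}\label{factor}
dL_r=\alpha\beta\,\Theta_V\,dV,\qquad
\Theta_V=\bigwedge_{j=2}^k[x_j]\bigwedge_{l=k+1}^n[y_l],\qquad
dV=\bigwedge_{2\le j\le k<l}[\sigma_{jl}].
\end{equation}
For fixed $(p,e_1)$, the subspace $V$ ranges over a copy of $\Gr$. The form $\Theta_V$ is a $(2n-2)$-covector of $S(M)$ depending only on $V$, and $dV$ is the volume form that defines $\vol(\Gr)$.

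\subsection{A mean value over the grassmannian}

\begin{lemma}\label{mean}
At every point of $S(M)$,
\[
\int_{\Gr}\Theta_V\,dV=\frac{\vol(\Gr)}{n!\binom{n-1}r}\,P_k.
\]
\end{lemma}

\begin{proof}
We work in the exterior algebra on the independent covectors $x_j,\bar x_j,y_j,\bar y_j$. The group $U(n-1)$ acts on it by changing $e_2,\dots,e_n$, and fixes both sides of the equality. Let $A$ be the span of the products of $k-1$ of the $x_j$ and $r$ of the $\bar y_j$, and let $Z\subset A$ be the kernel of multiplication by $\zeta$. If we read $x_j,\bar y_j$ as $dz_j,d\bar z_j$, then $\zeta$ is the K\"ahler form of $\C^{n-1}$ and $Z$ is the space of primitive $(k-1,r)$-forms. It is classical that $Z$ is an irreducible representation; we recall the reason in Remark~\ref{irreducible}.

Both $\Theta_V$ and $P_k$ lie in $A\otimes\bar A$, and both are annihilated by $\zeta$ and $\bar\zeta$. For $P_k$ this is Lemma~\ref{relations}. For $\Theta_V$ it holds because, for each $j$, either $x_j$ or $\bar y_j$ is a factor of $\Theta_V$. So $\int\Theta_V\,dV$ and $P_k$ are invariant elements of $Z\otimes\bar Z$. By Schur's lemma they are proportional.

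To find the ratio, substitute $x_j,\bar x_j$ for $y_j,\bar y_j$. Then every $\Theta_V$ becomes $\theta_2^{n-1}/(n-1)!$, and $P_k$ becomes $\theta_2^{n-1}$ times
\[
\sum_aa\binom ka\binom{r+1}a=k\sum_a\binom{k-1}{k-a}\binom{r+1}a=k\binom nk=n\binom{n-1}r.\qedhere
\]
\end{proof}

\begin{remark}\label{irreducible}
A highest weight vector of $A$ has weight $(1,\dots,1,0,\dots,0,-1,\dots,-1)$. The number of zeros is even, say $2c$, because $k-1+r=n-1$. Let $I$ and $J$ be the positions of $1$ and $-1$. The vector is then $x_I\bar y_JF$, where $F$ is a combination of products of $c$ of the forms $x_j\bar y_j$ with $j\notin I\cup J$. For the group $U(2c)$ of these indices, $F$ is a highest weight vector of weight zero. So $F$ is invariant, and in particular symmetric in the indices. Hence the vector is a multiple of $x_I\bar y_J\zeta^c$. This lies in $Z$ only if $c=0$, and then $I$ and $J$ are determined. Thus $Z$ contains a single highest weight line, and is irreducible.
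\end{remark}

\begin{remark}
When pulled back to a hypersurface, Lemma~\ref{mean} gives the mean determinant of the second fundamental form on the complex tangent $r$-planes. In \cite{ags} this integral is obtained indirectly, as a consequence of the flat Crofton formula.
\end{remark}

\subsection{Integration over the complex planes}
The following lemma will be used to compare two signs.

\begin{lemma}\label{determinant}
Let $E,V$ be subspaces of a euclidean space $U=E+V$, let $K=E\cap V$, and let $H\colon E\to U$ be linear. Define $T\colon U\to U$ by
\[
T(u+\nu)=\pr_{V^\perp}u+\pr_V(Hu+\nu)\qquad(u\in E,\ \nu\in E^\perp).
\]
Then $\det T=c\det H_K$ with $c>0$.
\end{lemma}

\begin{proof}
The map $T$ sends the flag $E^\perp\subset E^\perp\oplus K\subset U$ into the flag $V\cap K^\perp\subset V\subset U$, whose terms have the same dimensions. Of the three diagonal blocks, the middle one is $H_K$ and the other two do not involve $H$. So $\det T=c\det H_K$ with $c$ independent of $H$. When $H$ is the inclusion, $T(u+\nu)=u+\pr_V\nu$, which gives $c=\det(\pr_{E^\perp}\pr_V|_{E^\perp})$. This operator is positive definite, since $E^\perp\cap V^\perp=0$.
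\end{proof}

\begin{theorem}\label{croftonthm}
Equality \eqref{crofton} holds for every $\Omega$ in $\mathcal P(M)$ or $\mathcal R(M)$.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the space of triples $(p,v,V)$, where $(p,v)\in\Nh$, $Y(p,v)\neq0$, and $V\subset T_pM$ is a complex $r$-plane orthogonal to $Y(p,v)$. This is a bundle with fiber $\Gr$, and $\dim\mathcal F=2n+2r(n-1-r)=\dim\Lr$. We orient it by $\Nh$ and $dV$. Define
\[
\lambda\colon\mathcal F\longrightarrow\Lr,\qquad\lambda(p,v,V)=\exp_pV.
\]
The bundle $\mathcal F$ and the Lipschitz map $\lambda$ extend over the compact manifold $W$ in the proof of Proposition~\ref{stokes}. So $\lambda^*dL_r$ is integrable, and we compute its integral in two ways.

First take frames with $e_1=Y/|Y|$ and integrate along the fibers. By \eqref{factor}, Lemma~\ref{mean} and Proposition~\ref{stokes},
\[
\int_{\mathcal F}\lambda^*dL_r=\frac{\vol(\Gr)}{n!\binom{n-1}r}\int_{\Nh}\Phi^*(\alpha\beta P_k)=\frac{\vol(\Gr)}{\binom{n-1}r}\,\mathcal C_k(\Omega).
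\]
Next, by the area formula, the same integral equals $\int_{\Lr}\sum_{\lambda^{-1}(L)}\sign\det d\lambda\;dL_r$. It remains to show that, for almost every $L$,
\begin{equation}\label{count}
\sum_{\lambda^{-1}(L)}\sign\det d\lambda=\chi(\Omega\cap L).
\end{equation}

Almost every $L$ has the following properties.
\begin{enumerate}
\item[(a)] It contains none of the finitely many base points of the zeros of $Y$.
\item[(b)] It is transverse to the strata, and to $\partial\Omega$ if $\Omega\in\mathcal R(M)$.
\item[(c)] At each point of $\lambda^{-1}(L)$, the pair $(p,v)$ is regular and $\det d\lambda\neq0$.
\end{enumerate}
For (b), a non-transverse plane is of the form $\exp_pV$ with $V$ orthogonal to a unit normal vector at $p$, and these data form Lipschitz manifolds of dimension $\dim\Lr-1$. Property (c) follows from Sard's theorem, since $\lambda$ maps null sets to null sets.

Fix such an $L$, and let $\Omega'=\Omega\cap L$. Near a point $p\in\Omega'$, the set $\Omega$ is defined by equations and inequalities with independent gradients, which generate its normal cone. By (b), their restrictions to $L$ are still independent. So $\Omega'$ is a submanifold with corners or a $C^{1,1}$ domain of $L$, and $\pr_V$, where $V=T_pL$, maps the normal cone of $\Omega$ at $p$ bijectively onto that of $\Omega'$ in $L$. Regular points go to regular points.

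Let $X'$ be the component of $X$ tangent to $L$, and let $Y',H'$ be associated with $\Omega'\subset L$ and $X'$. Then $Y'(p,\pr_Vv)=\pr_VY(p,v)$. By (a), the zeros of $Y'$ correspond exactly to the points $(p,v,V)$ of $\lambda^{-1}(L)$. At such a point the stratum of $\Omega'$ has tangent space $K=E\cap V$. Since $L$ is totally geodesic, $\pr_V$ is parallel along $L$, and therefore $H'_K=H_K$.

Let us compute $\det d\lambda$ at this point. By \eqref{factor}, it has the sign of $\Phi^*(\alpha\beta\,\Theta_V)$ on $T_{(p,v)}\Nh$. The forms $\sigma_1,\dots,\sigma_k$ are the coordinates of $\pr_{V^\perp}dp$. The forms $y_l=(\nabla Y,e_l)/|Y|$, for $l>k$, are the coordinates of $\pr_V\nabla Y/|Y|$. So by \eqref{tangent}, $\Phi^*(\alpha\beta\,\Theta_V)$ is $|Y|^{-2r}\det T$ times the volume form of $T_pM$, where $T$ is the map of Lemma~\ref{determinant}. Hence
\[
\sign\det d\lambda=\sign\det H_K=\sign\det H'_K.
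\]
By (c), $X'$ is generic for $\Omega'$. Lemma~\ref{ph}, applied in $L$, now gives \eqref{count}.
\end{proof}

\section{The Gauss-Bonnet theorem}\label{five}

\begin{theorem}\label{gbthm}
Equality \eqref{gb} holds for every $\Omega$ in $\mathcal P(M)$ or $\mathcal R(M)$.
\end{theorem}

\begin{proof}
Take $k=0$ in Proposition~\ref{stokes}. Since $P_0=0$, we get $n!\,\mathcal C_0=\pi^n\chi=n!\,\omega_{2n}\chi$.
\end{proof}

The shorter Gauss-Bonnet formula of \cite{ags} follows as well.

\begin{corollary}
For $n\ge2$,
\[
\omega_{2n}\chi=\epsilon\phi_1+\sum_{j=0}^n\epsilon^j\omega_{2n-2j}\binom nj^{-1}\mu_{2j,j}.
\]
\end{corollary}

\begin{proof}
The sum equals $\mathcal C_0-\epsilon\,\mathcal C_1$. By Theorems \ref{croftonthm} and \ref{gbthm}, $\mathcal C_1=\phi_1$ and $\mathcal C_0=\omega_{2n}\chi$.
\end{proof}

\end{document}
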